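\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HS}{\mathcal{H}^{SPD}}

\title{When Does a Greatest Secret and Plausibly Deniable Communication Exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender informs a receiver who has single-crossing preferences. His message must be independent of the state, and it must not induce an action that her baseline information could not justify. Cheng, Kim and Tam (2026) show that one communication is best for all such receivers if the baseline has at most one non-monotone message, or if non-monotone messages are rare enough. We give a necessary and sufficient condition that covers every baseline. It consists of an explicit restriction on triples of states and a linear program of polynomial size. Whenever a greatest communication exists, it can be taken to be direction-ordered, and it is found by minimizing the expected number of pairs of states that the receiver cannot tell apart. We also determine exactly when secrecy is costless, and we solve the existence problem under secrecy alone in closed form. In general, the linear program cannot be replaced by weak linear inequalities with bounded integer coefficients.
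\end{abstract}

\section{Introduction}

A sender who is being watched can give himself away twice: through what he says, and through what his listener then does. \citet{ckt}, henceforth CKT, model both dangers. The receiver has a public baseline message about the state, and the sender correlates a second message with it. \emph{Secrecy} asks that the second message be independent of the state. \emph{Plausible deniability} asks that whatever the receiver does could have been a best response to the baseline message alone. The sender knows little about the receiver's preferences beyond single crossing. He would therefore like a \emph{greatest} communication, one that is best for all receivers at once.

CKT find such a communication in two cases. Their main existence result (Theorem 3) assumes that at most one baseline message has a likelihood that is non-monotone in the state. Their Theorem 4 allows several such messages, provided these are rare enough for secrecy to cost nothing. In both cases the solution is \emph{direction-ordered}: decreasing, non-monotone and increasing messages are laid out along the unit interval in that order. They leave open what happens for other baselines, and they single out the placement of several non-monotone messages as an unsolved combinatorial problem.

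This paper settles the existence question for every baseline. The two constraints force each non-monotone message to pool each pair of states with at least a certain probability, which has a simple formula. Call the pair \emph{linked} if this probability is positive. Theorem \ref{thm:main} states that a greatest communication exists if and only if two conditions hold. First, all of these lower bounds can be attained at the same time, which is decided by a linear program of polynomial size. Second, the baseline is \emph{regular}, an explicit restriction on triples of linked states. When both hold, any solution of the program yields a greatest communication that is direction-ordered. Neither condition involves the prior or the action set.

Both existence results of CKT are special cases, and there are three further consequences. We obtain an exact condition for secrecy to be costless (Corollary \ref{cor:costless}). We obtain a converse to their Theorem 3: with positive likelihoods and enough states, a greatest communication exists \emph{only} if there is at most one non-monotone message (Corollary \ref{cor:converse}). We also characterize in closed form when a greatest communication exists under secrecy alone (Corollary \ref{cor:secrecy}).

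One would like a closed form in general, in the style of Hall's marriage condition. Theorem \ref{thm:nohall} rules this out in a precise sense: no criterion built from weak linear inequalities with bounded integer coefficients characterizes existence.

\medskip
Section \ref{sec:lit} reviews related work and Section \ref{sec:model} recalls the model. Section \ref{sec:pooling} studies unavoidable pooling. Section \ref{sec:optimal} contains the characterization and its consequences. Section \ref{sec:disc} discusses its limits, and Section \ref{sec:concl} concludes. Proofs are collected in the appendix.

\subsection{Related Literature}\label{sec:lit}

The closest work is CKT. We use their model, their characterization of plausible deniability, and their reduction to the signal representations of \citet{green}. The direction-ordered layout is theirs, and so is the single-crossing exchange in Lemma \ref{lem:uncross}. What is new here is the necessity of the conditions, and their sufficiency when several non-monotone messages compete for the same space.

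Secrecy goes back to \citet{shannon}. \citet{cfg} use the Birkhoff--von Neumann theorem to show that a secret message can reveal the state to the receiver exactly when every baseline message has likelihoods summing to at most one. Corollary \ref{cor:costless} is the counterpart under plausible deniability, and Corollary \ref{cor:secrecy} treats the baselines that fail their test. \citet{strack} and \citet{he} describe Blackwell frontiers under independence constraints, and \citet[Section 29]{ercan} classifies when a Blackwell-greatest perfectly private data release exists. Our problem adds the deniability constraint and uses a weaker order.

Several tools come from elsewhere. Attaining all pairwise Fr\'echet bounds at once is the theme of pairwise countermonotonicity \citep{dallaglio,puccetti}. Our linear program extends the one that \citet{cho} give for preemptive open shop scheduling, and its solutions are implemented by a standard integrality argument \citep[see][]{budish}. Theorem \ref{thm:nohall} rests on the universality of three-way transportation polytopes \citep{deloera}.

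\section{The Model}\label{sec:model}

\subsection{Setup}

The states are $\Omega=\{1,\dots,n\}$, and the prior $\mu$ has full support. We write $[j,k]$ for an interval of integers, which is empty if $j>k$. The action set $A$ is finite and totally ordered. It contains a default action $a_0$ that is neither its least nor its greatest element. The class $\U$ consists of the utilities $u:A\times\Omega\to\mathbb R$ for which $a_0$ is uniquely optimal under $\mu$ and which are single crossing \citep{milgrom}: for $a'>a$ and $k>j$,
\[
u(a',j)\ge(>)\,u(a,j)\quad\Longrightarrow\quad u(a',k)\ge(>)\,u(a,k).
\]

The baseline is $f:\Omega\to\Delta(X)$ with $X$ finite, and $f(Z|k)=\sum_{x\in Z}f(x|k)$. Partition $X$ into the set $D$ of messages with weakly decreasing likelihood, the set $I$ of the other messages with weakly increasing likelihood, and the set $S$ of non-monotone messages. Put
\[
p_k=f(D|k),\qquad q_k=f(I|k).
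\]
The sender chooses a finite set $Y$ and a joint structure $h:\Omega\to\Delta(X\times Y)$ whose $X$-marginal is $f$.

\subsection{Secrecy and Plausible Deniability}

The structure $h$ is \emph{secret} if its $Y$-marginal does not depend on the state. It is \emph{plausibly deniable} if every action that is optimal after $(x,y)$ for some $u\in\U$ is optimal after $x$ alone for some $\tilde u\in\U$. By Theorem 1 of CKT, plausible deniability is equivalent to
\begin{equation}\label{eq:pd}
h(d,y|\cdot)\text{ is decreasing and }h(i,y|\cdot)\text{ is increasing, for all }d\in D,\ i\in I,\ y\in Y.
\end{equation}
Monotonicity is meant weakly throughout.\footnote{CKT also require $h(d,y|\cdot)$ to be constant when $f(d|\cdot)$ is. This follows from \eqref{eq:pd}, because decreasing functions with a constant sum are constant.} Let $\HS$ be the set of secret structures that satisfy \eqref{eq:pd}.

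\subsection{The Sender's Problem}

The value of $h$ to a receiver with utility $u$ is
\[
V_u(h)=\sum_{x,y}\max_{a\in A}\sum_k\mu(k)h(x,y|k)u(a,k).
\]
We say that $h$ \emph{dominates} $h'$ if $V_u(h)\ge V_u(h')$ for all $u\in\U$. A member of $\HS$ is \emph{greatest} if it dominates every member of $\HS$.

\section{Unavoidable Pooling}\label{sec:pooling}

\subsection{Couplings}

A \emph{profile} is a map $\sigma:\Omega\to X$. Its \emph{blocks} are the sets $B_x(\sigma)=\sigma^{-1}(x)$. It is \emph{admissible} if $B_d$ is an initial segment of $\Omega$ for every $d\in D$ and $B_i$ is a final segment for every $i\in I$. A \emph{coupling} is a distribution $\pi$ over admissible profiles with $\pi(\sigma(k)=x)=f(x|k)$ for all $k$ and $x$. It defines the structure
\[
h_\pi(x,\sigma|k)=\pi(\sigma)\mathbf 1\{\sigma(k)=x\},
\]
in which the sender announces $\sigma$ and the receiver learns the block containing the state. These are the signal-based members of $\HS$ in the language of CKT. We identify $\pi$ with $h_\pi$, and we set
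\[
v_u(B)=\max_{a\in A}\sum_{k\in B}\mu(k)u(a,k),\qquad B\subseteq\Omega.
\]
The first lemma restates their Theorem 2.

\begin{lemma}\label{lem:coupling}
Every coupling belongs to $\HS$, and every member of $\HS$ is a garbling of a coupling. For $x\in D\cup I$, the distribution of $B_x$ is the same under all couplings. Hence $V_u(\pi)=c_u+\sum_{s\in S}\E_\pi v_u(B_s)$, where $c_u$ does not depend on $\pi$.
\end{lemma}

The states at which an admissible profile takes values in $S$ form an interval
\[
J(\sigma)=[\alpha(\sigma),\beta(\sigma)],\qquad \alpha(\sigma)=1+|\sigma^{-1}(D)|,\quad \beta(\sigma)=n-|\sigma^{-1}(I)|.
\]
The direction-ordered layout draws $t$ uniformly from $[0,1)$. It gives state $k$ a message in $D$ if $t<p_k$, a message in $I$ if $t\ge1-q_k$, and a message in $S$ otherwise. The states of the last kind are
\[
J_t=\{k:p_k\le t<1-q_k\}.
\]
A coupling is \emph{direction-ordered} if $(\alpha,\beta)$ has the distribution that this layout produces.

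\subsection{Linked States and Tight Couplings}

Fix $s\in S$, and consider the events
\[
E_j=\{\sigma(j)\in\{s\}\cup I\},\qquad F_k=\{\sigma(k)\in\{s\}\cup D\}.
\]
For $j<k$, admissibility gives $E_j\cap F_k=\{\sigma(j)=\sigma(k)=s\}$. Every coupling therefore satisfies the Fr\'echet bound
\begin{equation}\label{eq:frechet}
\pi\big(\sigma(j)=\sigma(k)=s\big)\ \ge\ \kappa_s(j,k):=\big[f(s|j)+q_j+f(s|k)+p_k-1\big]^+ .
\end{equation}

\begin{definition}
States $j<k$ are \textbf{$s$-linked} if $\kappa_s(j,k)>0$. A coupling is \textbf{tight} if \eqref{eq:frechet} holds with equality for all $s\in S$ and all $j<k$.
\end{definition}

Let $P(\sigma)=\sum_{s\in S}\binom{|B_s(\sigma)|}{2}$ count the pairs of states that $\sigma$ pools with a non-monotone message. Then
\[
\E_\pi P\ \ge\ K(f):=\sum_{s\in S}\sum_{j<k}\kappa_s(j,k),
\]
with equality exactly when $\pi$ is tight.

Direction-ordering is in general a real restriction (Section \ref{sec:frontier}). For tight couplings it is not.

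\begin{lemma}\label{lem:order}
For every tight coupling there is a direction-ordered coupling under which each block $B_x$ has the same distribution.
\end{lemma}

This makes tightness easy to test. Let $\lambda(J)$ be the Lebesgue measure of $\{t:J_t=J\}$, and let $\mathcal J$ collect the nonempty intervals with $\lambda(J)>0$. Both ends of $J_t$ move monotonically in $t$, so $|\mathcal J|\le 2n-1$. An \emph{allocation} $z$ specifies a distribution $z_J(\cdot|k)\in\Delta(S)$ for each $J\in\mathcal J$ and $k\in J$, subject to
\[
\sum_{J\ni k}\lambda(J)z_J(s|k)=f(s|k)\qquad\text{for all }k\in\Omega,\ s\in S.
\]
Let $\phi:[0,\infty)\to\mathbb R$ equal $\binom m2$ at each integer $m$ and be affine between consecutive integers. Define
\begin{equation}\label{eq:lp}
\Phi(f)=\min_z\ \sum_{J\in\mathcal J}\lambda(J)\sum_{s\in S}\phi\Big(\sum_{k\in J}z_J(s|k)\Big).
\end{equation}
Since $\phi$ is convex and piecewise affine, this is a linear program with $O(n^2|S|)$ variables and constraints.

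\begin{lemma}\label{lem:lp}
$\Phi(f)$ is the minimum of $\E_\pi P$ over direction-ordered couplings, and every solution of \eqref{eq:lp} yields such a coupling that attains it. Consequently $\Phi(f)\ge K(f)$, with equality if and only if a tight coupling exists.
\end{lemma}

\section{Existence and Construction of Optimal Communication}\label{sec:optimal}

\subsection{The Characterization}

Say that state $k$ is \emph{contested} for $s\in S$ if $f(S\setminus\{s\}|k)>0$, that is, if some other non-monotone message can occur there.

\begin{definition}\label{def:regular}
The baseline is \textbf{regular} if the following holds for each $s\in S$. Whenever $j<k<l$, the states $j$ and $l$ are $s$-linked, and $k$ is $s$-linked to at least one of them, either
\begin{enumerate}[(i)]
\item $k$ is not contested for $s$, or
\item neither $j$ nor $l$ is contested for $s$, and $p_j=p_k$ and $q_k=q_l$.
\end{enumerate}
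\end{definition}

Regularity concerns profiles that pool $j$ and $l$ but skip $k$. Under (i) there are none. Under (ii) they are harmless, because every profile with a non-monotone message at $k$ must pool $j$ and $l$ anyway.

\begin{theorem}\label{thm:main}
Let $f$ be any baseline. Then $\HS$ has a greatest element if and only if
\[
f\text{ is regular}\qquad\text{and}\qquad\Phi(f)=K(f).
\]
In that case a coupling is greatest if and only if it is tight, and all greatest couplings are Blackwell equivalent. Moreover, every solution of \eqref{eq:lp} yields a greatest coupling that is direction-ordered.
\end{theorem}

For rational $f$, existence can thus be decided in polynomial time. When a greatest communication exists, the sender can find it without thinking about preferences: he minimizes $\E_\pi P$.

Theorem 3 of CKT is the case $|S|\le1$. No state is then contested, so $f$ is regular. The direction-ordered layout pools $j<k$ under $s$ with probability $[1-p_j-q_k]^+=\kappa_s(j,k)$, so it is tight.

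The first example below lies outside both of their existence theorems. The other two show that neither condition in Theorem \ref{thm:main} can be dropped.

\begin{example}\label{ex:yes}
Let $n=3$, with the baseline on the left. The ten equally likely profiles on the right, one per column, form a direction-ordered coupling.
\[
\begin{array}{c|cccc}
 & d&s_1&s_2&i\\\hline
1&.3&.4&.2&.1\\
2&.2&.5&.1&.2\\
3&.1&.1&.2&.6
\end{array}
\qquad\qquad
\begin{array}{c|cccccccccc}
 &\multicolumn{10}{c}{\sigma}\\\hline
1&d&d&d&s_1&s_2&s_2&s_1&s_1&s_1&i\\
2&d&d&s_1&s_1&s_1&s_1&s_1&s_2&i&i\\
3&d&s_1&s_2&s_2&i&i&i&i&i&i
\end{array}
\]
The only link is $\kappa_{s_1}(1,2)=0.2$, so $f$ is regular. Non-monotone messages pool states only in the fourth and seventh profiles. The coupling is therefore tight, and hence greatest.
\end{example}

\begin{example}\label{ex:mlrp}
Let $X=\{d,s_1,s_2,i\}$, and let the three rows of $20f$ be
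\[
(9,5,4,2),\qquad(4,6,6,4),\qquad(2,4,5,9).
\]
No pair is linked, so $f$ is regular and $K(f)=0$. But $J_t=\Omega$ for $t\in[9/20,11/20)$, and there three states must share two messages. So $\Phi(f)>0$, and no greatest element exists. This baseline has the monotone likelihood ratio property. CKT note that this property guarantees existence when there are at most three messages; the example shows that three cannot be raised to four.
\end{example}

\begin{example}\label{ex:irregular}
Let $X=\{s_1,s_2\}$ and $f(s_1|\cdot)=(0.7,0.8,0.7)$. The coupling that never uses $s_2$ at two states is tight, so $\Phi(f)=K(f)$. But all pairs are $s_1$-linked and all states are contested. So $f$ is not regular, and no greatest element exists.
\end{example}

\subsubsection{Sketch of the Proof of Theorem \ref{thm:main}}

\paragraph{Necessity.} Some receivers care almost only about separating two given states. If a coupling is not tight, two of its profiles can be cut and spliced to the benefit of such a receiver. Other receivers care about separating one state from two lower states, or from two higher ones. In Example \ref{ex:irregular}, a receiver who wants to isolate state 3 gains when $(s_2,s_1,s_1)$ and $(s_1,s_2,s_1)$ are replaced by $(s_2,s_2,s_1)$ and $(s_1,s_1,s_1)$. A tight coupling that admits no exchange of this kind can exist only if $f$ is regular.

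\paragraph{Sufficiency.} Fix $s$, and split $\Omega$ into the connected components of the graph of $s$-links. A tight coupling never pools different components under $s$, so it is enough to show that it is optimal within each one. Regularity implies that, within a component, the block $B_s$ is an interval apart from isolated holes. Single crossing favors staggered intervals over nested ones, and tightness says that the intervals are staggered. The holes need a separate argument, since the exchange that removes a nesting can be harmful when a hole lies in the inner interval. We show that a shortest inner interval has no room for one.

\subsection{Three Consequences}

Proposition 1 of CKT constructs a structure $\bar h$ that dominates all plausibly deniable structures, secret or not. It reveals the state after every non-monotone message, and after the other messages it gives the same information as any coupling. Say that \emph{secrecy is costless} if some member of $\HS$ dominates $\bar h$.

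\begin{corollary}\label{cor:costless}
Secrecy is costless if and only if $\Phi(f)=0$, that is, if and only if some allocation satisfies $\sum_{k\in J}z_J(s|k)\le1$ for all $J\in\mathcal J$ and $s\in S$.
\end{corollary}

The hypothesis of CKT's Theorem 4 makes every $J\in\mathcal J$ a single state, in which case these inequalities are automatic. The next result shows how sharply a second non-monotone message changes the problem.

\begin{corollary}\label{cor:converse}
Suppose that $|S|\ge2$ and that $f(s|k)>0$ for all $s\in S$ and $k\in\Omega$. If a greatest coupling exists, then after any non-monotone message the receiver learns either the state or a pair of adjacent states. In particular, $\sum_kf(s|k)\le2$ for all $s\in S$.

Hence, among baselines with $f(s|k)>2/n$ for all $s\in S$ and $k\in\Omega$, a greatest element exists if and only if $|S|\le1$.
\end{corollary}

The proof of Theorem \ref{thm:main} never uses that the messages in $S$ are non-monotone. We may therefore take $D=I=\emptyset$ and $S=X$, which removes plausible deniability. Call $k$ \emph{fractional} for $x$ if $0<f(x|k)<1$.

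\begin{corollary}\label{cor:secrecy}
Some secret structure dominates all secret structures if and only if each $x\in X$ satisfies at least one of the following:
\begin{enumerate}[(a)]
\item $\sum_kf(x|k)\le1$;
\item at most one state is fractional for $x$;
\item exactly two states are fractional for $x$, and every state with $f(x|k)=1$ lies between them.
\end{enumerate}
\end{corollary}

Full revelation is feasible when every message satisfies (a) \citep{cfg}. With two states, (b) or (c) always holds, in line with Proposition C.1 of CKT. If $f$ has full support and $|X|\ge2$, the corollary says that these two known cases are the only ones.

\section{Discussions}\label{sec:disc}

\subsection{On Closed-Form Conditions}

The condition of \citet{cfg} and the condition in CKT's Theorem 4 are systems of linear inequalities with coefficients in $\{-1,0,1\}$. It is natural to look for an exact condition of the same kind, perhaps with many more inequalities. There is none, even if larger coefficients are allowed up to any fixed bound.

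\begin{theorem}\label{thm:nohall}
For every integer $N\ge1$ there are baselines $f_0$ and $f_1$, with the same $\Omega$, $D$, $I$ and $S$ and with no linked pairs, such that:
\begin{enumerate}[(i)]
\item a greatest element exists for $f_1$ but not for $f_0$;
\item every inequality $\sum_{k,x}w(k,x)f(x|k)\le w_0$ with integer $w_0$ and integer coefficients $|w(k,x)|\le N$ that holds at $f_1$ also holds at $f_0$.
\end{enumerate}
\end{theorem}

So no combination of such inequalities by ``and'' and ``or'' characterizes existence. Since $K(f_0)=K(f_1)=0$, the same is true of costless secrecy.

\subsection{On Direction-Ordering Without a Greatest Element}\label{sec:frontier}

CKT show in their Section 4.3 that their swapping argument can fail when $|S|\ge2$. A variant of their example shows that direction-ordering itself can then entail a loss. Let $\pi$ put probability $1/3$ on $(d,s_1,i)$ and $2/3$ on $(s_1,s_2,s_1)$, and let $f$ be its marginals. This coupling always separates state 2 from each of its neighbors. Every profile of a direction-ordered coupling has $s_1$ at state 1 or at state 3, so such a coupling pools state 2 with a neighbor with probability $1/3$. By Lemma \ref{lem:tests}, no direction-ordered coupling dominates $\pi$.

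\section{Conclusion}\label{sec:concl}

A secret and plausibly deniable communication that suits every receiver must separate each pair of states as often as the constraints allow. If this can be done for all pairs together, and the baseline is regular, nothing more is needed and the direction-ordered layout delivers it. Otherwise receivers disagree about what the sender should do. We have not characterized the frontier in that case, and the example in Section \ref{sec:frontier} shows that such a characterization must go beyond direction-ordered structures.

\appendix
\part*{Appendix}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section \ref{sec:pooling}}

We use three elementary facts throughout.

\paragraph{Exchanges.} Take two profiles in the support of a coupling and exchange their entries on some set of states. Moving a small equal mass from each old profile to a new one preserves the marginals. The result is a coupling if the new profiles are admissible.

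\paragraph{Comonotonicity.} Say that a pair of integers $(\alpha',\beta')$ is \emph{nested} in $(\alpha,\beta)$ if $\alpha<\alpha'$ and $\beta'<\beta$. A distribution of pairs is \emph{comonotone} if no point of its support is nested in another. Given the two marginals, there is exactly one comonotone distribution. The marginals of $\alpha(\sigma)$ and $\beta(\sigma)$ are fixed by $f$, and in the direction-ordered layout both variables decrease in $t$. So a coupling is direction-ordered if and only if $(\alpha,\beta)$ is comonotone.

\paragraph{Covering.} We have $\pi(E_j\cap F_k)=\pi(E_j)+\pi(F_k)-1+\pi(E_j^c\cap F_k^c)$. Hence \eqref{eq:frechet} is an equality if and only if $E_j\cap F_k$ or $E_j^c\cap F_k^c$ is null. For a tight coupling and $j<k$, this gives:
\begin{enumerate}[(T1)]
\item $j$ and $k$ are $s$-linked if and only if some profile in the support has $s$ at both;
\item if they are $s$-linked, every profile in the support has $\sigma(j)\in\{s\}\cup I$ or $\sigma(k)\in\{s\}\cup D$.
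\end{enumerate}
In particular, if two states are $s$-linked and a profile in the support has a message from $S\setminus\{s\}$ at one of them, then it has $s$ at the other.

\subsection{Proof of Lemma \ref{lem:coupling}}

\begin{proof}
The $Y$-marginal of $h_\pi$ is $\pi$, and admissibility gives \eqref{eq:pd}. Set $f(d|n+1)=f(i|0)=0$. Every coupling has $\pi(B_d=[1,m])=f(d|m)-f(d|m+1)$, and symmetrically for $I$. The formula for $V_u$ follows.

We next fill in the direction-ordered layout. Split $[p_{m+1},p_m)$ into pieces of lengths $f(d|m)-f(d|m+1)$, $d\in D$, and on the piece for $d$ assign $d$ to the states $[1,m]$. Split $[1-q_m,1-q_{m-1})$ into pieces of lengths $f(i|m)-f(i|m-1)$, $i\in I$, and on the piece for $i$ assign $i$ to the states $[m,n]$. Give each $k\in J_t$ the message $s$ with probability $f(s|k)/f(S|k)$. This produces a coupling.

The construction needs only the monotonicity of the likelihoods in $D$ and $I$. Let $h\in\HS$ have $Y$-marginal $g$. For each $y$ with $g(y)>0$, apply the construction to $h(\cdot,y|\cdot)/g(y)$ to obtain $\pi_y$. Then $\pi=\sum_yg(y)\pi_y$ is a coupling of $f$. Replacing $\sigma$ by $y$ with probability $g(y)\pi_y(\sigma)/\pi(\sigma)$ garbles $h_\pi$ into $h$.
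\end{proof}

\subsection{Proof of Lemma \ref{lem:order}}

\begin{proof}
Among the couplings with the same block distributions as the given one, choose $\pi$ to maximize $\E_\pi[\alpha\beta]$. It is tight, because tightness depends only on the block distributions. Suppose that its support contains $\sigma$ and $\sigma'$ with $\alpha<\alpha'$ and $\beta'<\beta$. Write
\[
L=[\alpha,\alpha'-1],\qquad M=[\alpha',\beta'],\qquad R=[\beta'+1,\beta].
\]
On all three sets $\sigma$ takes values in $S$. The profile $\sigma'$ takes values in $D$ on $L$, in $S$ on $M$, and in $I$ on $R$.

We use an alternating-path argument. Form a directed graph on $S$ with an arc $\sigma(k)\to\sigma'(k)$ for each $k\in M$ such that $\sigma(k)\ne\sigma'(k)$. Apply (T2) to $\sigma'$ and the pairs of states that $\sigma$ pools. This shows that:
\begin{itemize}
\item each message has at most one outgoing arc;
\item messages in $\sigma(L)\cup\sigma(R)$ have no outgoing arc;
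\item $\sigma(L)$ and $\sigma(R)$ are disjoint.
\end{itemize}
Let $Z$ be the set of messages from which a directed path, possibly of length zero, leads to $\sigma(L)$. Then $Z$ contains $\sigma(L)$ and is disjoint from $\sigma(R)$. Also, for $k\in M$ we have $\sigma(k)\in Z$ if and only if $\sigma'(k)\in Z$.

Exchange $\sigma$ and $\sigma'$ on the set
\[
G=[1,\alpha'-1]\cup\{k\in M:\sigma(k)\in Z\}.
\]
The new profiles are admissible, with endpoints $(\alpha',\beta)$ and $(\alpha,\beta')$. For $s\in Z$, both $B_s(\sigma)$ and $B_s(\sigma')$ lie in $G$, so the two blocks trade places. For $s\in S\setminus Z$, both are disjoint from $G$ and do not move. So all block distributions are preserved. But $\E[\alpha\beta]$ rises by a positive multiple of $(\alpha'-\alpha)(\beta-\beta')$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lp}}

\begin{proof}
If $\pi$ is direction-ordered, then $z_J(s|k)=\pi(\sigma(k)=s\mid J(\sigma)=J)$ is an allocation. Jensen's inequality, applied given $J(\sigma)$, yields $\E_\pi P\ge\Phi(f)$.

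Conversely, take an allocation $z$ and $J\in\mathcal J$, and put $c_s=\sum_{k\in J}z_J(s|k)$. Consider the nonnegative $J\times S$ matrices with row sums one and with the sum of column $s$ between $\lfloor c_s\rfloor$ and $\lceil c_s\rceil$. This polytope contains $z_J$. Its vertices are integral, because the incidence matrix of a bipartite graph is totally unimodular. So $z_J$ is the mean of a random map $J\to S$ that uses each $s$ either $\lfloor c_s\rfloor$ or $\lceil c_s\rceil$ times. As $\phi$ is affine between these integers, the expected number of pairs that the map pools is $\sum_s\phi(c_s)$.

Assign the messages in $D\cup I$ as in the proof of Lemma \ref{lem:coupling}, and fill $J_t$ with an independent draw of the corresponding random map. The result is a direction-ordered coupling for which $\E_\pi P$ equals the objective of \eqref{eq:lp} at $z$. This proves the first claim. The second follows from \eqref{eq:frechet} and Lemma \ref{lem:order}.
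\end{proof}

\section{Proofs for Section \ref{sec:optimal}}

\subsection{Necessity}

For $\rho\in\mathbb R^\Omega$, let $W_\rho(h)=\sum_{x,y}\big[\sum_k\rho_kh(x,y|k)\big]^+$. Write $e_k$ for the unit vectors.

\begin{lemma}\label{lem:tests}
Suppose that $\rho$ is nonpositive on an initial segment of $\Omega$ and nonnegative on the rest. If $h$ dominates $h'$, then $W_\rho(h)\ge W_\rho(h')$. In particular, passing to a dominating coupling cannot decrease $\pi(\sigma(j)\ne\sigma(k))$ for any $j<k$. Nor can it decrease, for any $j<k<l$,
\begin{equation}\label{eq:triples}
\pi\big(\sigma(l)\notin\{\sigma(j),\sigma(k)\}\big)\qquad\text{or}\qquad\pi\big(\sigma(j)\notin\{\sigma(k),\sigma(l)\}\big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity, assume that the signs are strict and that $\sum_k\rho_k\ne0$. Let $r_k=\rho_k/\mu(k)$ and $b>\max_k|r_k|$. For $a<a_0$, $a=a_0$ and $a>a_0$ respectively, let $u(a,k)$ be $(-b,0,r_k)$ if $\sum_k\rho_k<0$, and $(0,r_k,-b)$ if $\sum_k\rho_k>0$. The payoff difference between a higher and a lower action is zero, or $r$, or of one strict sign. So $u\in\U$, and $V_u=W_\rho$.

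For a coupling, the choices $\rho=e_k-e_j$, $\rho=e_l-e_j-e_k$ and $\rho=e_k+e_l-e_j$ give the three probabilities in the statement, the last with the constant one added.
\end{proof}

\begin{lemma}\label{lem:nec}
If a coupling $\pi$ is greatest, then $\pi$ is tight and $f$ is regular.
\end{lemma}

\begin{proof}
\textbf{Tightness.} Suppose that \eqref{eq:frechet} is strict for some $s$ and $j<k$. The support then contains $\sigma$ with $\sigma(j)=\sigma(k)=s$, and $\sigma'$ with $\sigma'(j)\notin\{s\}\cup I$ and $\sigma'(k)\notin\{s\}\cup D$. Let $m$ be the largest state in $[j,k-1]$ with $\sigma'(m)\notin I$. Then $\sigma'(m+1)\notin D$, while $\sigma(m)$ and $\sigma(m+1)$ lie in $S$. So neither profile has a message from $I$ on $[1,m]$ or a message from $D$ on $[m+1,n]$.

Exchanging the profiles on $[1,m]$ therefore preserves admissibility. At $(j,k)$, the new profiles read $(s,\sigma'(k))$ and $(\sigma'(j),s)$. Both separate $j$ from $k$, whereas $\sigma$ did not. This contradicts Lemma \ref{lem:tests}.

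\medskip\noindent\textbf{Forbidden patterns.} Fix $j<k<l$ and record profiles at these three states, writing $*$ for any message other than $s$. We claim that
\begin{equation}\label{eq:pattern}
\text{if the support contains }(s,*,s),\text{ it contains neither }(*,s,s)\text{ nor }(s,s,*).
\end{equation}
Otherwise we have two profiles with messages from $S$ at $k$, and we may exchange them at $k$ alone. We obtain $(s,s,s)$ together with $(*,*,s)$ or $(s,*,*)$. This raises the first or the second probability in \eqref{eq:triples}, a contradiction.

\medskip\noindent\textbf{Regularity.} Suppose that $j$ and $l$ are $s$-linked, that $k$ is $s$-linked to one of them, and that $k$ is contested. By (T1) and \eqref{eq:pattern}, the support contains $(s,s,s)$. So all three pairs are linked. By (T2), a profile with $\sigma(k)\in S\setminus\{s\}$ has the form $(s,*,s)$, and the support contains such a profile.

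Suppose that $j$ is contested or that $p_j>p_k$. In either case, some $\sigma'$ in the support has $\sigma'(j)\notin\{s\}\cup I$ and $\sigma'(k)\notin D$. Then $\sigma'(l)\notin D$ as well. By (T2), $\sigma'$ has the form $(*,s,s)$, which contradicts \eqref{eq:pattern}. So $j$ is uncontested and $p_j=p_k$. Symmetrically, $l$ is uncontested and $q_k=q_l$.
\end{proof}

\subsection{Sufficiency}

Fix $u\in\U$ and write $v=v_u$. Clearly $v(\emptyset)=0$, and $v(B\cup B')\le v(B)+v(B')$ for disjoint sets. The next inequality is the exchange in the proof of CKT's Lemma B.1.

\begin{lemma}\label{lem:uncross}
Let $L,M,R\subseteq\Omega$, where each set lies entirely below the sets listed after it. Then
\[
v(L\cup M)+v(M\cup R)\ge v(L\cup M\cup R)+v(M).
\]
\end{lemma}

\begin{proof}
If $M=\emptyset$, this is subadditivity. Otherwise let $a$ be optimal on $L\cup M\cup R$ and let $a'$ be optimal on $M$. Some $k\in M$ has $u(a',k)\ge u(a,k)$. If $a'\ge a$, single crossing extends this inequality to all of $R$; play $a$ on $L\cup M$ and $a'$ on $M\cup R$. If $a'<a$, it extends to all of $L$; play $a'$ on $L\cup M$ and $a$ on $M\cup R$.
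\end{proof}

\begin{lemma}\label{lem:suff}
Suppose that $f$ is regular and $\pi$ is tight. Then $\E_\pi v(B_s)\ge\E_{\pi'}v(B_s)$ for every $s\in S$ and every coupling $\pi'$. Moreover, all tight couplings give $B_s$ the same distribution.
\end{lemma}

\begin{proof}
Fix $s$. The words ``linked'' and ``contested'' refer to $s$.

\medskip\noindent\textbf{Step 1: Closure of links.} \emph{If $j<k<l$, the states $j,l$ are linked, and $k$ is linked to one of them, then $k$ is linked to both.}

By symmetry, suppose that $k$ is linked to $l$. Then $f(s|k)>0$ by \eqref{eq:frechet}. If $k$ is uncontested, then
\[
f(s|k)+p_k=1-q_k\ge1-q_l\ge f(s|l)+p_l,
\]
so $\kappa_s(j,k)\ge\kappa_s(j,l)>0$. If $k$ is contested, regularity gives $f(s|j)+q_j=1-p_j=1-p_k$. So $\kappa_s(j,k)=f(s|k)>0$.

\medskip\noindent\textbf{Step 2: Components.} Let $C$ be a connected component of the graph of links.\footnote{Graphs with the property in Step 1 are the closed graphs of \citet{herzog}. The facts in this step are standard for them.} A shortest path in this graph is monotone, since Step 1 would shorten it at any turning point. So consecutive elements of $C$ are linked. Also,
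\begin{equation}\label{eq:umbrella}
\text{if $j<k<l$ lie in $C$ and $j,l$ are linked, then $k$ is linked to both.}
\end{equation}
Indeed, Step 1 links $j$ to the predecessor of $l$ in $C$. Repeating the argument links $j$ to $k$, and Step 1 then links $k$ to $l$.

By (T1), under $\pi$ the block $B_s$ always lies in a single component. Under any coupling, $v(B_s)\le\sum_Cv(B_s\cap C)$. It therefore suffices to show, for each $C$, that $\pi$ maximizes $\E\,v(B_s\cap C)$ and that the distribution of $B_s\cap C$ is the same for all tight couplings. This is trivial if $|C|=1$. Otherwise relabel $C$ in increasing order as $[1,r]$, with $r\ge2$.

\medskip\noindent\textbf{Step 3: Contested interior states.} Let $\Gamma$ be the set of contested states in $[2,r-1]$. For $k\in\Gamma$, let $N_k$ consist of $k$ and the states linked to it. By Step 2, $N_k$ is an interval that contains $k-1$ and $k+1$. We claim that:
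\begin{enumerate}[(a)]
\item $k$ is the only contested state in $N_k$;
\item if $\sigma$ is in the support of $\pi$ and $\sigma(k)\in S$, then $B_s(\sigma)\cup\{k\}=N_k$.
\end{enumerate}
Take any $j<k<l$ in $N_k$. By (T2), a profile in the support with $\sigma(k)\in S\setminus\{s\}$ has $s$ at both $j$ and $l$. So $j$ and $l$ are linked. By regularity they are uncontested, with $p_j=p_k$ and $q_k=q_l$. This proves (a).

Now let $\sigma$ be as in (b). The event $\{\sigma(k)\in D\}$ is contained in $\{\sigma(j)\in D\}$ and has the same probability, so $\sigma(j)\notin D$. Admissibility gives $\sigma(j)\notin I$. As $j$ is uncontested, $\sigma(j)=s$. Likewise $\sigma(l)=s$. Hence $N_k\subseteq B_s(\sigma)\cup\{k\}$. Conversely, an element of $B_s(\sigma)$ below $k$ is pooled with $k+1$. It is thus linked to $k+1$, and then to $k$ by \eqref{eq:umbrella}. Elements above $k$ are handled symmetrically. This proves (b).

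\medskip\noindent\textbf{Step 4: Intervals with holes.} Consider a profile $\sigma$ in the support of an arbitrary coupling. Call $k\in C$ \emph{low} if $\sigma(k)\in D$, or if $k=1$ and $\sigma(k)\in S\setminus\{s\}$. Call it \emph{high} if $\sigma(k)\in I$, or if $k=r$ and $\sigma(k)\in S\setminus\{s\}$. The low states form an initial segment $[1,\xi-1]$, and the high states form a disjoint final segment $[\eta+1,r]$. With $H=\{k\in\Gamma:\sigma(k)\in S\setminus\{s\}\}$, we have
\[
B_s\cap C=[\xi,\eta]\setminus H,\qquad 1\le\xi\le\eta+1\le r+1,\qquad H\subseteq[\xi,\eta]\cap\Gamma.
\]
The baseline determines the distribution of $\xi$, the distribution of $\eta$, and the probability of $k\in H$ for each $k\in\Gamma$. Let $\mathcal N$ be the compact set of \emph{all} distributions of such triples $(\xi,\eta,H)$ with these marginal data. Let $\nu_\pi\in\mathcal N$ be the one induced by $\pi$.

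Under $\pi$, a state $k\in\Gamma$ lies in $[\xi,\eta]$ exactly when $\sigma(k)\in S$. By (b), it is then not an endpoint. So the endpoints of a nonempty $[\xi,\eta]$ belong to $B_s$. Using (b) again,
\begin{equation}\label{eq:rigid}
\text{under $\nu_\pi$,}\qquad k\in\Gamma\cap[\xi,\eta]\ \Longrightarrow\ [\xi,\eta]=N_k.
\end{equation}
Moreover, $(\xi,\eta)$ is comonotone under $\nu_\pi$. To see this, suppose that $\sigma$ and $\sigma'$ have $\xi<\xi'$ and $\eta'<\eta$. Then $\xi<\eta$, and $\sigma$ has $s$ at both $\xi$ and $\eta$. In $\sigma'$, the state $\xi$ is low and the state $\eta$ is high. This violates (T2).

\medskip\noindent\textbf{Step 5: Optimality.} Among the maximizers of $\E\,v([\xi,\eta]\setminus H)$ over $\mathcal N$, choose $\nu$ to maximize $\E[\xi\eta]$. We show that $\nu=\nu_\pi$. Since $\nu$ was chosen without reference to $\pi$, this will complete the proof.

Suppose that the support of $\nu$ contains $(\xi_1,\eta_1,H_1)$ and $(\xi_2,\eta_2,H_2)$ with $\xi_1<\xi_2$ and $\eta_2<\eta_1$. Choose such a pair with $\eta_2-\xi_2$ as small as possible. We claim that $[\xi_2,\eta_2]$ is disjoint from $\Gamma$.

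Suppose instead that it contains $k\in\Gamma$, and write $N_k=[\xi^*,\eta^*]$. The pair $(\xi^*,\eta^*)$ has positive probability under $\nu_\pi$. Two facts about the marginals follow.
\begin{itemize}
\item The event $\xi^*<\xi\le k$ is null. Under $\nu_\pi$, comonotonicity would give $\eta\ge\eta^*>k$ on this event, contradicting \eqref{eq:rigid}.
\item $\Pr(\xi<\xi^*)\le\Pr(\eta<k)$. Under $\nu_\pi$, the first event implies the second by \eqref{eq:rigid}.
\end{itemize}
Both facts hold under $\nu$, which has the same marginals. The first gives $\xi_1<\xi_2\le\xi^*$. Since $\eta_1>k$, the second gives
\[
\nu(\xi\ge\xi^*,\,\eta<k)=\nu(\eta<k)-\nu(\xi<\xi^*)+\nu(\xi<\xi^*,\,\eta\ge k)>0.
\]
So the support of $\nu$ contains a pair $(\xi_3,\eta_3)$ with $\xi_3\ge\xi_2$ and $\eta_3<\eta_2$. It is nested in $(\xi_1,\eta_1)$, and $\eta_3-\xi_3<\eta_2-\xi_2$. This contradicts minimality and proves the claim.

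It follows that $H_2=\emptyset$ and that $H_1$ is disjoint from $[\xi_2,\eta_2]$. Move a small mass from the two triples to
\[
\big(\xi_1,\ \eta_2,\ H_1\cap[\xi_1,\xi_2-1]\big)\qquad\text{and}\qquad\big(\xi_2,\ \eta_1,\ H_1\cap[\eta_2+1,\eta_1]\big).
\]
The new distribution lies in $\mathcal N$. Apply Lemma \ref{lem:uncross} with $L=[\xi_1,\xi_2-1]\setminus H_1$, $M=[\xi_2,\eta_2]$ and $R=[\eta_2+1,\eta_1]\setminus H_1$. It shows that the objective does not fall, while $\E[\xi\eta]$ rises strictly. This contradicts the choice of $\nu$.

Thus $(\xi,\eta)$ is comonotone under $\nu$, and so has the same distribution as under $\nu_\pi$. By \eqref{eq:rigid} and (a), each $k\in\Gamma$ lies in only one interval of the support, and that interval contains no other element of $\Gamma$. The prescribed probabilities of $k\in H$ then determine the distribution of $H$ given $(\xi,\eta)$. Hence $\nu=\nu_\pi$.
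\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
If $\HS$ has a greatest element, Lemma \ref{lem:coupling} gives a greatest coupling. By Lemma \ref{lem:nec}, it is tight and $f$ is regular. By Lemma \ref{lem:lp}, $\Phi(f)=K(f)$.

Conversely, suppose that $f$ is regular and $\Phi(f)=K(f)$. By Lemma \ref{lem:lp}, every solution of \eqref{eq:lp} yields a tight direction-ordered coupling. By Lemmas \ref{lem:coupling} and \ref{lem:suff}, every tight coupling is greatest, and by Lemma \ref{lem:nec} no other coupling is. All tight couplings have the same block distributions. They thus induce the same distribution of posteriors and are Blackwell equivalent.
\end{proof}

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:costless}]
The two conditions agree because $\phi$ vanishes exactly on $[0,1]$. If $\Phi(f)=0$, Lemma \ref{lem:lp} gives a coupling with $|B_s|\le1$ for all $s\in S$. It has the same value as $\bar h$.

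Conversely, if secrecy is costless, some coupling $\pi$ dominates $\bar h$. For $j<k$ and $\rho=e_k-e_j$,
\[
W_\rho(\bar h)-W_\rho(h_\pi)=\pi\big(\sigma(j)=\sigma(k)\in S\big).
\]
By Lemma \ref{lem:tests}, this probability is zero. So $\pi$ is tight and $K(f)=0$, and Lemma \ref{lem:lp} gives $\Phi(f)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
Every state is contested for every $s\in S$. Let $\pi$ be greatest. Suppose that $j$ and $l$ are $s$-linked and that $j<k<l$. A profile in the support with $\sigma(k)=s$ has $\sigma(j)\notin I$ and $\sigma(l)\notin D$. By (T2), it has $s$ at $j$ or at $l$. So $k$ is linked to one of them, which violates regularity. Hence only adjacent states are linked. By (T1), each $B_s$ consists of at most two states, which are adjacent. Thus $\sum_kf(s|k)=\E_\pi|B_s|\le2$. The last claim follows, since a greatest element exists when $|S|\le1$.
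\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:secrecy}]
Take $D=I=\emptyset$ and $S=X$. Then $J_t=\Omega$, the only allocation is $f$, and $\Phi(f)=\sum_x\phi(\sum_kf(x|k))$. A state $k$ is contested for $x$ if and only if $f(x|k)<1$. Call $k$ \emph{sure} for $x$ if $f(x|k)=1$.

\medskip\noindent\textbf{If.} Under (a), $x$ has no links and contributes zero to both $\Phi$ and $K$. Under (b) or (c), let there be $m$ sure states, and let $y$ and $y'$ be the fractional likelihoods, set to zero if absent. Then $x$ contributes
\[
\binom m2+m(y+y')+[y+y'-1]^+
\]
to both $\Phi$ and $K$. Regularity also holds for $x$. Indeed, the three states in Definition \ref{def:regular} have positive likelihood. The middle one can be fractional only under (b), and then the other two are sure.

\medskip\noindent\textbf{Only if.} Let $\pi$ be greatest and fix $x$. A sure state is linked to every fractional state. By regularity, it has at most one fractional state on each side. So (b) or (c) holds if there is a sure state.

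Suppose there is none. If $x$ has no links, then $|B_x|\le1$ by (T1), and (a) holds. Otherwise take a linked pair. By (T2), every profile in the support has $x$ at one of its two states. A third fractional state would then be linked to one of them, so some state $m$ would be linked to two others. A profile in the support with $\sigma(m)\ne x$ would have $x$ at both of these. We would have three pairwise linked contested states, violating regularity. So exactly two states are fractional, and (c) holds.
\end{proof}

\section{Proofs for Section \ref{sec:disc}}

A \emph{table problem} has rows $m$, columns $c$ and layers $\ell\in\{1,2,3\}$. It asks for numbers $\theta_{mc\ell}\ge0$ with prescribed nonnegative line sums
\[
\sum_\ell\theta_{mc\ell}=U_{mc},\qquad\sum_c\theta_{mc\ell}=R_{m\ell},\qquad\sum_m\theta_{mc\ell}=R'_{c\ell}.
\]
It is \emph{consistent} if
\[
\sum_cU_{mc}=\sum_\ell R_{m\ell},\qquad\sum_mU_{mc}=\sum_\ell R'_{c\ell},\qquad\sum_mR_{m\ell}=\sum_cR'_{c\ell}.
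\]
We use the following theorem of \citet{deloera}, in the form given by \citet[Theorem 6.1]{onn}. \emph{For every polytope $\{y\ge0:\mathbf Ay=\mathbf b\}$ with integer $\mathbf A$ and $\mathbf b$, there is a table problem with integer line sums whose solution set is mapped bijectively onto the polytope by erasing coordinates.}

\begin{proof}[Proof of Theorem \ref{thm:nohall}]
\textbf{Step 1: From tables to baselines.} Take a consistent table problem and an integer $M>\sum_{m,c}U_{mc}$. Measure probabilities in units of $1/(3M)$. The messages are $d$, $i$, a message $s_c$ for each column, a message $s'_m$ for each row, and some private messages. The states, in increasing order, are as follows.
\begin{enumerate}[(i)]
\item A bottom state sends $d$ with certainty.
\item Each $s_c$ and each $s'_m$ has a \emph{lower guard}, which sends $d$ with mass $2M$. The guard of $s_c$ sends $s_c$ with mass $M-R'_{c3}$. The guard of $s'_m$ sends $s'_m$ with mass $R_{m3}$. The remaining mass of each guard goes to a private message that no other state sends.
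\item Each row $m$ has a state, which sends each $s_c$ with mass $U_{mc}$ and $s'_m$ with the remaining mass.
\item Each $s_c$ and each $s'_m$ has an \emph{upper guard}. It is defined as in (ii), with $i$ in place of $d$ and layer 1 in place of layer 3.
\item A top state sends $i$ with certainty.
\end{enumerate}
Delete any message that is never sent. All messages other than $d$ and $i$ vanish at the bottom and top states, so they belong to $S$. On the three successive thirds of $[0,1)$, the interval $J_t$ consists of the row states and upper guards, the row states alone, and the lower guards and row states.

Summed over states, $s_c$ has mass $2M+R'_{c2}\le3M$, and $s'_m$ has mass $3M-R_{m2}$. Any two states $j<k$ that send the same message in $S$ have $q_j=p_k=0$. So there are no links. By Theorem \ref{thm:main}, a greatest element exists if and only if $\Phi(f)=0$. This means that some allocation gives each message in $S$ a mass of at most $M$ on each third.

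We claim that this holds if and only if the table problem is solvable. Given such an allocation, let $\theta_{mc\ell}$ be the mass of $s_c$ at row state $m$ on third $\ell$. Then $\sum_\ell\theta_{mc\ell}=U_{mc}$. For $\ell\in\{1,3\}$, the constraints for $s_c$ and $s'_m$ read
\[
\sum_m\theta_{mc\ell}\le R'_{c\ell},\qquad\sum_c\theta_{mc\ell}\ge R_{m\ell}.
\]
Consistency forces equality in all of them, and the line sums of layer 2 follow by subtraction. Conversely, a solution $\theta$ defines an allocation in the same way. It satisfies the displayed constraints, and on the middle third $s_c$ has mass $R'_{c2}\le M$ and $s'_m$ has mass $M-R_{m2}$. Private messages never exceed $M$. This proves the claim.

\medskip\noindent\textbf{Step 2: A table problem that barely fails.} Let $Q=2N+1$, and apply the cited theorem to $\{y\ge0:Qy=1\}$. We obtain a table problem with integer line sums and a unique solution, one entry of which equals $1/Q$. After permuting layers, let this entry be $\theta_{m_0c_02}$. Let $U^0$ be the value of $U_{m_0c_0}$, which is a positive integer.

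For $\varepsilon\ge0$, put $\gamma=(U^0,\varepsilon,U^0)$ and add a row $m_1$ and a column $c_1$. Set
\[
U_{m_0c_0}=0,\qquad U_{m_0c_1}=U_{m_1c_0}=U^0,\qquad U_{m_1c_1}=U^0+\varepsilon,\qquad R_{m_1\ell}=R'_{c_1\ell}=\gamma_\ell.
\]
The other new entries of $U$ are zero, and all other data are unchanged. The new problem is consistent, and any solution satisfies
\[
\theta_{m_0c_1\ell}=\gamma_\ell-\theta_{m_1c_1\ell}=\theta_{m_1c_0\ell}.
\]
Placing this common value in cell $(m_0,c_0)$ gives a solution of the old problem with $\theta_{m_0c_0\ell}\le\gamma_\ell$ for each $\ell$. Every such solution arises in this way. So the new problem is solvable if and only if $\varepsilon\ge1/Q$.

\medskip\noindent\textbf{Step 3: The two baselines.} Apply Step 1, with a common $M$, to $\varepsilon=0$ and $\varepsilon=1/Q$. Call the results $f_0$ and $f_1$. They have no linked pairs and satisfy (i). They have the same support, and they differ only at row state $m_1$, where $1/Q$ of a unit moves from $s'_{m_1}$ to $s_{c_1}$. If an inequality as in (ii) holds at $f_1$, then
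\[
3M\sum_{k,x}w(k,x)f_0(x|k)\ \le\ 3Mw_0+\frac{2N}{Q}\ <\ 3Mw_0+1.
\]
The left side is an integer, so the inequality holds at $f_0$.
\end{proof}

\end{document}
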